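\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\allowdisplaybreaks
\title{How Much Does It Cost to Read Coded Distributed Storage Privately?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how much a user must download in order to read one of $K$ messages from $(K_c,R_r,N)$-coded, $(R_r-K_c)$-secure distributed storage while hiding its index from any $T$ servers. For $R_r=K_c$ this is the open problem of the capacity of private information retrieval from MDS coded storage with colluding servers (MDS-TPIR). We determine the minimum download cost 1) within a factor of $2$ for all parameters, over all storage codes and all linear or nonlinear schemes; 2) exactly, for every $K$, when $R_r=K_c$ and $(N-K_c)(N-T)\le K_c$; and 3) for linear schemes on two Reed--Solomon coded messages, exactly when $N\ge K_c(T-1)$ and within $1/N$ otherwise. It follows that the capacity formula proposed by Freij-Hollanti et al.\ is off by an unbounded factor: for $K=N$ and $R_r=K_c=T=N/2$ it predicts a cost of order $N$, whereas the true cost is of order $\sqrt N$. The main new idea is that queries with many rows can be hidden from $T$ servers by noise polynomials of degree less than $T-1$, provided that the rows are mixed independently for each server.
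\end{abstract}

\section{Introduction}
In $(K_c,R_r,N)$-coded distributed storage, each of $N$ servers holds a share $1/K_c$ times as large as the message, and any $R_r$ shares determine the message. Jia and Jia \cite{RDCDS} found the optimal costs of reading and updating such storage when servers drop out. They also showed that maximally robust updates force the storage to be secure against $X=R_r-K_c$ servers. As the next goal they named the \emph{private} version, in which there are $K$ messages and no $T$ servers may learn which one is accessed, and they pointed out that already the cost of a private read is unknown. That cost is the subject of this paper.

The problem is known as MDS-XSTPIR \cite{MDSXSTPIR}, and as MDS-TPIR when $X=0$. For $X=0$ it is solved if $K_c=1$ \cite{TPIR} or $T=1$ \cite{BU}. For $N\ge K_c+T$, Freij-Hollanti, Gnilke, Hollanti and Karpuk \cite{FGHK} conjectured that the minimum download per message symbol is
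\begin{align}\label{eq:fghk}
C_{\rm FGHK}=\sum_{i=0}^{K-1}\left(\frac{K_c+T-1}{N}\right)^i.
\end{align}
This value is attained for a range of parameters \cite{DR,SZ}, and linear schemes of ``full support-rank'' cannot improve on it \cite{HFLH}. Sun and Jafar \cite{SJ} disproved the conjecture by achieving $5/3$ instead of $7/4$ at $(K,N,T,K_c)=(2,4,2,2)$, and they solved the case $K=2$, $K_c=N-1$. Sun, Tao, Xu and Zhang \cite{STXZ} recently extended the counterexample and found the linear capacity for $K=T=K_c=2$. The general problem remains open \cite{SZ}, and to our knowledge even the order of magnitude of the answer has not been determined.

Our first result is an explicit expression that is within a factor of $2$ of the optimum for every $(K,N,T,K_c,X)$. It shows that \eqref{eq:fghk} can be too large by a factor of order $\sqrt N$. Our second result is the exact optimum, for any number of messages, for a family of high-rate codes. To our knowledge it is the first exact capacity of MDS-TPIR with $K\ge3$ and $1<K_c,T<N$. Our third result is the two-message linear capacity of Reed--Solomon storage for all $N\ge K_c(T-1)$. We do not obtain the exact capacity for all parameters.

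Section \ref{sec:ps} sets up the model, and Section \ref{sec:main} states the theorems and relates them to earlier work. Sections \ref{sec:conv} and \ref{sec:ach} contain the converse and achievability proofs. Section \ref{sec:concl} lists what remains open.

\emph{Notation:} We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. A set used as a subscript stands for the corresponding tuple. The degree of a polynomial vector is the largest degree of its entries, and $\F[z]^h_{<c}$ is the space of polynomial column vectors of length $h$ and degree less than $c$, which is $\{\mb 0\}$ for $c\le0$.

\section{Problem Statement: Private Read}\label{sec:ps}
Let $1\le K_c\le R_r\le N$ be integers, and put $X=R_r-K_c$ and $\bar N=N-X$. Here $N$ counts the available servers, so a known dropout set $\mc D$ is handled by using $N-|\mc D|$ in place of $N$. There are $K\ge2$ messages $\mb W_1,\dots,\mb W_K$, each uniform on $\F_q^L$. Server $n$ stores a share $\mb S_{k,n}$ of each message, and $\mb S_{\mc N}$ denotes everything stored at the servers in $\mc N$. As in \cite{SJ,MDSXSTPIR}, messages are encoded separately, that is, the tuples $\mb Y_k=(\mb W_k,\mb S_{k,[N]})$, $k\in[K]$, are independent. For every $k$ we require the following.
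\begin{itemize}
\item {\bf $R_r$-recoverability:} $H(\mb W_k\mid\mb S_{k,\mc R})=0$ whenever $|\mc R|=R_r$.
\item {\bf $K_c$-storage cost:} $H(\mb S_{k,n})\le L/K_c$ for all $n$, in $q$-ary units.
\item {\bf $X$-security:} $I(\mb W_k;\mb S_{k,\mc X})=0$ whenever $|\mc X|=X$.
\end{itemize}
To read $\mb W_\theta$, the user sends a random query $\mb Q_n$ to Server $n$ and receives an answer $\mb A_n$.
\begin{itemize}
\item {\bf Independence:} $\mb Q_{[N]}$ is independent of $\mb Y_{[K]}$.
\item {\bf Determinacy:} $\mb A_n$ is a fixed function of $\mb Q_n$ and $\mb S_{\{n\}}$.
\item {\bf $T$-privacy:} if $|\mc T|=T$, the distribution of $\mb Q_{\mc T}$ does not depend on $\theta$.
\item {\bf Correctness:} for each $\theta$, the user decodes $\mb W_\theta$ with error probability at most $P_e$.
\end{itemize}
The download cost is $C_r=\frac1L\sum_nH(\mb A_n\mid\mb Q_n)$. Following \cite{SJ}, let $C^*$ be the infimum of the costs attained by sequences of storage codes and schemes with $L\to\infty$ and $P_e\to0$. The capacity is $1/C^*$. Privacy is always exact. Our schemes have answers of fixed length, so the results also hold if downloaded symbols are counted. We assume $1\le T\le\bar N$, since downloading all messages is already optimal at $T=\bar N$ (take $s=K_c$ in \eqref{eq:conv} below).

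For $X=0$, \emph{Reed--Solomon storage} over an extension field $\F$ of $\F_q$ identifies $\mb W_k$ with $\mb P_k\in\F[z]^\ell_{<K_c}$ and sets $\mb S_{k,n}=\mb P_k(\alpha_n)$, for distinct $\alpha_1,\dots,\alpha_N\in\F$. A scheme is \emph{linear} if $\mb A_n=\sum_k\mb M_{k,n}\mb S_{k,n}$, where the matrices $\mb M_{k,n}$ are over $\F$ and are determined by $\mb Q_n$. Let $C^*_{\rm lin}$ be the infimum restricted to linear schemes on Reed--Solomon storage.

\section{Main Results}\label{sec:main}
Define
\begin{align}
b=K_c+T-\bar N,\qquad u_s=s-b,\qquad w_s=\frac{K_c(\bar N-K_c+s)}{K_c+sK},
\end{align}
and
\begin{align}\label{eq:eta}
\eta=\max\left\{\frac{\bar N}{K},\ \max_{s\in[0:T-1]}\min(u_{s+1},w_s)\right\}.
\end{align}

\begin{theorem}\label{thm:all}
{\bf (Converse)} For every $s\in[\min(K_c,T)]$ with $u_s\ge0$,
\begin{align}\label{eq:conv}
\frac{N}{C^*}\le\frac{K_c(\bar N-K_c+s)+K_c(K_c-s)/K+(K-1)su_s}{K_c+(K-1)s}.
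\end{align}
Consequently $C^*\ge N/(2\eta)$ for all parameters.

{\bf (Achievability)} $C^*\le N/\eta$ for all parameters.
\end{theorem}

\begin{theorem}\label{thm:exact}
Let $X=0$, $K_c<N$, $2\le T<N$ and $(N-K_c)(N-T)\le K_c$. Then for every $K$,
\begin{align}\label{eq:exact}
C^*=\frac{N}{K_cT}\left[bK+\frac{(N-K_c)(N-T)}{T}\left(1-\Big(1-\frac TN\Big)^K\right)\right].
\end{align}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $K=2$, $X=0$, $K_c<N$ and $T\ge2$. Let $\delta$ be the fractional part of $K_c(T-1)/N$, and let
\begin{align}
\Gamma=2-\frac{(N-K_c)(N-T+1)}{N^2}+\frac{\delta(1-\delta)}{K_c(N-T+1)}.
\end{align}
{\bf (Converse)} $C^*_{\rm lin}\ge\Gamma$.

{\bf (Achievability)} $C^*_{\rm lin}<\Gamma+1/N$. Moreover, $C^*_{\rm lin}=\Gamma$ if $N$ divides $K_c(T-1)$ or if $N\ge K_c(T-1)$. In the latter case
\begin{align}\label{eq:two}
C^*_{\rm lin}=1+\frac{K_c+T-1}{N}-\frac{(K_c-1)(T-1)}{N(N-T+1)}.
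\end{align}
\end{theorem}

\subsection{Observations}
\subsubsection{The Competing $u_{s+1}$ and $w_s$}
In the language of \cite{RDCDS}, $N/C^*$ is the number of server dimensions that carry desired information. The private read schemes of \cite{MDSXSTPIR,ACSA} use $u_1=N-R_r-T+1$ of them, and \cite{RDCDS} asks whether the dimensions occupied by the storage code can also be used. They can. Our scheme lowers the degree of the query noise by $s$, which raises the number of useful dimensions to $u_{s+1}$. The lower degree is invisible only if the queries have enough rows, and this imposes the cap $w_s$. The cap is inactive exactly when $sKu_{s+1}\le K_c(T-1)$. For $u_1\ge1$ the gain fades as $K\to\infty$, as it must by \eqref{eq:conv} with $s=1$.

If $b\ge1$, then $u_1\le0$ and those earlier schemes do not apply. Taking $s=b$ in both halves of Theorem \ref{thm:all} (or the term $\bar N/K$ of \eqref{eq:eta} if $b=T$) gives
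\begin{align}
C^*=\frac{Nb}{K_cT}\,K+O(1)\qquad(K\to\infty).
\end{align}
For $X=0$ the capacity was known to vanish in this regime \cite{SJ}. The formula above gives its exact leading constant, for all $X$.

\subsubsection{Intuition Behind the Converse Bounds}
Give the user the contents of $X+K_c-s$ servers for free. Part of each message is still unknown, and whatever the last $u_s$ servers cannot deliver must come from the remaining $T$. These $T$ servers do not know $\theta$, so their answers must contain that much about \emph{every} message. This yields \eqref{eq:conv}. For Theorem \ref{thm:two}, we bound the interference of a message by a quantity that involves only $T$ queries at a time. By privacy, it may be evaluated as if that message were the desired one, and then decodability forces it to be large.

\subsubsection{Comparison to the FGHK Formula \cite{FGHK}}
Let $X=0$, $K=N=4m^2$ and $K_c=T=N/2$. Then $u_{s+1}=s+1$ and $w_s=(2m^2+s)/(2s+1)$, so $\eta=m$. Hence
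\begin{align}
\sqrt N\le C^*\le2\sqrt N,\qquad\text{whereas}\qquad C_{\rm FGHK}\ge(1-1/e)N.
\end{align}
For $N=100$ our cost is $20$, against about $63.4$. There is no conflict with \cite{HFLH,SZ}, because the query rows seen by $T$ servers in our scheme are linearly dependent.

\subsubsection{Comparison to the Two-Message Results \cite{SJ,STXZ}}
Theorem \ref{thm:exact} covers $K_c=N-1$ for all $T$ and $K$, of which $K=2$ is due to \cite{SJ}. Its converse is the recursive outer bound of Sun and Jafar for $N<K_c+T$, which we reprove for completeness. What is new is a scheme that meets it. For $T=2$, the value \eqref{eq:two} is achieved in \cite{STXZ} and is proved optimal there for $K_c=2$. Theorem \ref{thm:two} proves optimality for every $K_c$ and extends both directions to every $T$.

\section{Proof of Theorems \ref{thm:all}--\ref{thm:two}: Converse}\label{sec:conv}
We write $H_\theta$ and $I_\theta$ for information measures that are computed with desired index $\theta$ and are conditioned on $\mb Q_{[N]}$. Fano's inequality gives $H_\theta(\mb W_\theta\mid\mb A_{[N]})=o(L)$. We start with three elementary lemmas.

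\begin{lemma}\label{lem:priv}
An expression $H_\theta$ or $I_\theta$ that involves only messages, shares and the answers of at most $T$ servers does not depend on $\theta$.
\end{lemma}
\begin{proof}
By independence and determinacy, it is the expectation of a fixed function of the queries of those servers.
\end{proof}
In particular, $D_n=H_\theta(\mb A_n)=H(\mb A_n\mid\mb Q_n)$ does not depend on $\theta$. Put $D(\mc N)=\sum_{n\in\mc N}D_n$ and $\bar D=C_rL/N$.

\begin{lemma}\label{lem:ind}
Let $\mc X,\mc G\subset[N]$ be disjoint, with $|\mc X|=X$ and $|\mc G|\le K_c$. Given $\mb S_{\mc X}$, the tuples $\mb Y_1,\dots,\mb Y_K$ are independent, and so are the shares $\mb S_{k,n}$, $k\in[K]$, $n\in\mc G$.
\end{lemma}
\begin{proof}
The first claim follows from separate encoding. For the second we may assume $|\mc G|=K_c$. Then
\[
L=H(\mb W_k\mid\mb S_{k,\mc X})\le H(\mb S_{k,\mc G}\mid\mb S_{k,\mc X})\le\sum_{n\in\mc G}H(\mb S_{k,n}\mid\mb S_{k,\mc X})\le L,
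\]
so equality holds throughout.
\end{proof}

The next lemma is a form of Han's inequality \cite{Han}.
\begin{lemma}\label{lem:han}
Let $B_n$, $n\in\mc G$, be independent given $J$, and let $\mc B$ be a uniformly random $s$-subset of $\mc G$. Then for any $A$,
$\E\,I(B_{\mc B};A\mid B_{\mc G\setminus\mc B},J)\ge\frac{s}{|\mc G|}I(B_{\mc G};A\mid J)$.
\end{lemma}
\begin{proof}
Expand $I(B_{\mc G};A\mid J)$ by the chain rule in a random order $n_1,n_2,\dots$. By independence the $i$th term equals $I(B_{n_i};A,B_{n_1},\dots,B_{n_{i-1}}\mid J)$, whose mean is nondecreasing in $i$. The left side of the claim is the mean of the sum of the last $s$ terms.
\end{proof}

\begin{proof}{\bf (Converse for Theorem \ref{thm:all})}
Partition $[N]$ uniformly at random into sets $\mc X,\mc F,\mc T,\mc U$ of sizes $X$, $K_c-s$, $T$, $u_s$. Choose an $s$-subset $\mc B\subset\mc T$ and an index $j\in[K]$ uniformly. Expectations refer to these choices. Put $\mc G=\mc F\cup\mc B$, $\mc E=\mc F\cup\mc T$ and $\mb J=(\mb S_{\mc X},\mb Y_j)$.

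Let $k\ne j$. The message $\mb W_k$ is independent of $\mb J$ and is a function of $(\mb S_{k,\mc G},\mb J)$, while $\mb A_{\mc X}$ is determined by $\mb J$ and the queries. Therefore
\begin{align}\label{eq:c1}
L-o(L)\le I_k(\mb W_k;\mb A_{[N]}\mid\mb J)\le I_k(\mb S_{k,\mc G};\mb A_{\mc E}\mid\mb J)+D(\mc U).
\end{align}
Moreover,
\begin{align}
I_k(\mb S_{k,\mc B};\mb A_{\mc E}\mid\mb S_{k,\mc F},\mb J)
&\le I_k(\mb S_{k,\mc B};\mb A_{\mc T},\mb S_{\mc F}\mid\mb S_{k,\mc F},\mb J)\label{eq:c2}\\
&=I_k(\mb S_{k,\mc B};\mb A_{\mc T}\mid\mb S_{\mc F},\mb J)\label{eq:c3}\\
&=I_j(\mb S_{k,\mc B};\mb A_{\mc T}\mid\mb S_{\mc F},\mb J),\label{eq:c4}
\end{align}
where \eqref{eq:c2} uses determinacy, \eqref{eq:c3} uses Lemma \ref{lem:ind}, and \eqref{eq:c4} uses Lemma \ref{lem:priv}. Given $(\mc X,\mc E,\mc G,j)$, the set $\mc B$ is uniform in $\mc G$. By Lemma \ref{lem:han} and \eqref{eq:c1}, the left side of \eqref{eq:c2} thus has mean at least $\frac s{K_c}(L-u_s\bar D)-o(L)$. The variables $\mb S_{k,\mc B}$, $k\ne j$, are independent given $(\mb S_{\mc F},\mb J)$, so the terms \eqref{eq:c4} sum to at most $H_j(\mb A_{\mc T}\mid\mb S_{\mc F},\mb J)$. Hence
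\begin{align}\label{eq:c5}
\E\,H_j(\mb A_{\mc T}\mid\mb S_{\mc F},\mb J)\ge\frac{(K-1)s}{K_c}(L-u_s\bar D)-o(L).
\end{align}

Now let $j$ be the desired index. Then
\begin{align}
L-o(L)&\le I_j(\mb Y_j;\mb A_{\mc F}\mid\mb S_{\mc X})+I_j(\mb Y_j;\mb A_{\mc T\cup\mc U}\mid\mb A_{\mc F},\mb S_{\mc X})\label{eq:c6}\\
&\le\sum_{n\in\mc F}I_j(\mb Y_j;\mb A_n\mid\mb S_{\mc X})+D(\mc T\cup\mc U)-H_j(\mb A_{\mc T}\mid\mb S_{\mc F},\mb J).\label{eq:c7}
\end{align}
Here \eqref{eq:c6} follows from correctness and the chain rule. In \eqref{eq:c7} we used that the answers $\mb A_n$, $n\in\mc F$, are independent given $\mb J$ and the queries (Lemma \ref{lem:ind}), and that conditioning reduces entropy. By Lemmas \ref{lem:priv} and \ref{lem:ind},
\[
\sum_{j}I_j(\mb Y_j;\mb A_n\mid\mb S_{\mc X})=\sum_{j}I_1(\mb Y_j;\mb A_n\mid\mb S_{\mc X})\le D_n.
\]
Averaging \eqref{eq:c7} and inserting \eqref{eq:c5}, we obtain
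\[
L-o(L)\le\frac{K_c-s}{K}\bar D+(\bar N-K_c+s)\bar D-\frac{(K-1)s}{K_c}(L-u_s\bar D),
\]
which gives \eqref{eq:conv} as $L\to\infty$.

It remains to derive the factor $2$. Since $w_0\ge u_1$, we have $u_1\le\eta$. Let $s$ be the largest element of $[\min(K_c,T)]$ with $u_s\le\eta$. We claim that $u_s\ge0$ and $w_s\le\eta$.
\begin{itemize}
\item If $s=K_c$, then $u_s=\bar N-T\ge0$ and $w_s=\bar N/(K+1)\le\eta$.
\item If $s=T$, then $u_s=\bar N-K_c\ge0$, and $w_s$ is a weighted average of $u_s$ and $K_c/K$, both of which are at most $\eta$.
\item Otherwise the integer $u_{s+1}$ exceeds $\eta>0$. So $u_s\ge0$, and \eqref{eq:eta} forces $w_s\le\eta$.
\end{itemize}
For this $s$, the numerator in \eqref{eq:conv} is at most $\eta\,[(K_c+sK)+(K_c-s)+(K-1)s]$, which is $2\eta$ times the denominator.
\end{proof}

\begin{proof}{\bf (Converse for Theorem \ref{thm:exact})}
Since $(N-K_c)(N-T)=K_cT-Nb$, the hypothesis is equivalent to
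\begin{align}\label{eq:hyp}
K_c(T-1)\le Nb.
\end{align}
In particular $b\ge1$. Let $\Phi_j=\sum_nH_\theta(\mb A_n\mid\mb Y_{[j]})$, so that $\Phi_0=C_rL$ and $\Phi_K=0$. Let $|\mc T|=T$ and $\mc F=[N]\setminus\mc T$, so that $|\mc F|=K_c-b$. By correctness and Lemmas \ref{lem:priv} and \ref{lem:ind},
\begin{align*}
\Phi_{j-1}+o(L)&\ge L+H_j(\mb A_{[N]}\mid\mb Y_{[j]})\\
&\ge L+\sum_{n\in\mc F}H_j(\mb A_n\mid\mb Y_{[j]})+H_j(\mb A_{\mc T}\mid\mb S_{\mc F},\mb Y_{[j]})\\
&\ge L+\sum_{n\in\mc F}H_j(\mb A_n\mid\mb Y_{[j]})+\sum_{k>j}I_k(\mb W_k;\mb A_{\mc T}\mid\mb S_{\mc F},\mb Y_{[j]}).
\end{align*}
Each term of the last sum is at least $H(\mb W_k\mid\mb S_{k,\mc F})-o(L)\ge bL/K_c-o(L)$. Averaging over $\mc T$ shows that $C^*\ge c_K$, where $c_0=0$ and
\[
c_i=1+\Big(1-\frac TN\Big)c_{i-1}+(i-1)\frac b{K_c}.
\]
The right side of \eqref{eq:exact}, with $i$ in place of $K$, solves this recursion.
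\end{proof}

For Theorem \ref{thm:two}, put $N'=N-T+1$. Given matrices $\mb M=(\mb M_n)_{n\in[N]}$ with $\ell$ columns each, define
\[
V_i(\mc S)=\{\mb P\in\F[z]^\ell_{<K_c-i}:\mb M_n\mb P(\alpha_n)=\mb 0\text{ for all }n\in\mc S\},\qquad v_i(\mc S)=\dim V_i(\mc S).
\]
For $|\mc S|=T-1$ and $n\notin\mc S$, let $e_i(\mc S,n)$ be the rank of $\mb P\mapsto\mb P(\alpha_n)$ on $V_i(\mc S\cup\{n\})$. Let $\Lambda(\mb M)$ be the average of
\begin{align}\label{eq:lam}
v_{N'}(\mc S)+\sum_{i=0}^{N'-1}e_i(\mc S,n)
\end{align}
over all such pairs $(\mc S,n)$.

\begin{lemma}\label{lem:local}
We have $v_0([N])\le\Lambda(\mb M)\le K_c\ell$. If $v_0([N])=0$, then $\Lambda(\mb M)\le(2-\Gamma)K_c\ell$.
\end{lemma}
\begin{proof}
List the complement of $\mc S$ as $n_0,\dots,n_{N'-1}$. Take the elements of $V_0([N])$ that vanish at $\alpha_{n_0},\dots,\alpha_{n_{i-1}}$ and divide them by the corresponding linear factors. The quotients lie in $V_i(\mc S\cup\{n_i\})$ if $i<N'$, and in $V_{N'}(\mc S)$ if $i=N'$. Imposing a further zero at $\alpha_{n_i}$ therefore costs at most $e_i(\mc S,n_i)$ dimensions, and $v_0([N])\le v_{N'}(\mc S)+\sum_ie_i(\mc S,n_i)$. Averaging over $\mc S$ and the ordering gives the first inequality.

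Next, $e_i(\mc S,n)=v_i(\mc S\cup\{n\})-v_{i+1}(\mc S)$. So \eqref{eq:lam} equals
\begin{align}\label{eq:lam2}
v_0(\mc S)-\sum_{i=0}^{N'-1}\phi_i(\mc S,n),
\end{align}
where $\phi_i(\mc S,n)$ is the rank of $\mb P\mapsto\mb M_n\mb P(\alpha_n)$ on $V_i(\mc S)$. This gives the second inequality.

Now assume $v_0([N])=0$. Deleting rows can only increase \eqref{eq:lam}. We may therefore assume that there are exactly $K_c\ell$ rows in total and that they impose independent conditions on $\F[z]^\ell_{<K_c}$. Then $v_0(\mc S)$ has average $K_c\ell N'/N$.

Fix $\mc S$ and drop it from the notation. Let $B$ be a complement of $V_{i+1}$ in $V_i$. All nonzero elements of $B$ have degree exactly $K_c-i-1$, so the sum $V_i+zB+\dots+z^iB\subset V_0$ is direct. On this sum, the map $\mb P\mapsto(\mb M_n\mb P(\alpha_n))_{n\notin\mc S}$ is injective, and its $n$th component has the same image as on $V_i$. Thus
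\[
\sum_{n\notin\mc S}\phi_i(n)\ge v_i+i(v_i-v_{i+1}).
\]
Also $v_{N'}=0$, because multiplication by $\prod_{n\notin\mc S}(z-\alpha_n)$ embeds $V_{N'}$ in $V_0([N])$. Summing over $i$ and using $v_i\ge\max(0,v_0-i\ell)$, we get for every integer $\lambda\ge0$
\[
\sum_{n\notin\mc S}\sum_{i=0}^{N'-1}\phi_i(n)\ge v_0+2\sum_{i\ge1}v_i\ge(2\lambda+1)v_0-\lambda(\lambda+1)\ell.
\]
With $\mu=K_cN'/N$, averaging \eqref{eq:lam2} now yields
\[
\frac{\Lambda(\mb M)}{K_c\ell}\le\frac{N'-2\lambda-1}{N}+\frac{\lambda(\lambda+1)}{K_cN'}=\frac{(N-K_c)N'}{N^2}-\frac{(\mu-\lambda)(\lambda+1-\mu)}{K_cN'}.
\]
For $\lambda=\lfloor\mu\rfloor$ the right side is $2-\Gamma$.
\end{proof}

\begin{proof}{\bf (Converse for Theorem \ref{thm:two})}
Apply Lemma \ref{lem:local} to $\mb M=(\mb M_{2,n})_n$, and let $\E_\theta$ denote expectation over the queries for index $\theta$. We have $C_rL\ge L-o(L)+H_1(\mb A_{[N]}\mid\mb W_1)$, that is,
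\[
C_r\ge2-o(1)-\frac{\E_1v_0([N])}{K_c\ell}.
\]
Each term \eqref{eq:lam} involves only $T$ queries, so $\E_1v_0([N])\le\E_1\Lambda=\E_2\Lambda$. When $\theta=2$ and $v_0([N])>0$, the user errs with probability at least $1/2$. This event therefore has probability at most $2P_e$, and $\E_2\Lambda\le(2-\Gamma+o(1))K_c\ell$.
\end{proof}

\section{Proof of Theorems \ref{thm:all}--\ref{thm:two}: Achievability}\label{sec:ach}
We work over $\F=\F_{q^\nu}$, and each message consists of $K_c\ell$ symbols of $\F$. The integer $\ell$ is fixed and is chosen so that all dimensions below are integers. We let $\nu\to\infty$, and ``w.h.p.'' means with probability $1-o(1)$ in this limit. We repeatedly use the Schwartz--Zippel lemma in the following form: a matrix whose entries are linear in independent uniform variables has w.h.p.\ at least the rank that it has for any particular choice of those variables.

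\subsection{Motivating Example}
Let $N=3$, $K_c=T=2$, $X=0$, $K\ge3$ and $\ell=2$. Each message has $4$ symbols, and Server $n$ stores $\mb P(\alpha_n)$, where $\mb P\in\F[z]^{2K}_{<2}$. The standard way to hide a query row from two servers is to add noise of degree $1$. Its product with $\mb P$ has degree $2$ and fills all three dimensions, so nothing can be read.

Instead, send each server $K+2$ rows, multiplied by a secret random invertible matrix. Two random $(K+2)$-dimensional subspaces of $\F^{2K}$ meet in $4$ dimensions anyway. So two servers notice nothing if $4$ of the rows have \emph{constant} noise and the others have noise of degree $1$. A row with constant noise produces interference in only two dimensions, and the third delivers one desired symbol. The other rows deliver nothing and serve only as cover. The cost is $3(K+2)/4$, and the slope $3/4$ is optimal by \eqref{eq:conv}.

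\subsection{Hiding Low-Degree Noise}
A random tuple in $\Omega^N$, where $\Omega$ is a finite set that may depend on $\nu$, is called \emph{nearly uniform} if any $T$ of its coordinates are within total variation distance $o(1)$ of uniform on $\Omega^T$. The first lemma turns near uniformity into exact privacy. It is similar in spirit to \cite{AGM}, but its estimate does not depend on $|\Omega|$.

\begin{lemma}\label{lem:fix}
Let $\mu_1,\dots,\mu_K$ be nearly uniform distributions on $\Omega^N$. There are distributions $\mu'_\theta$ within distance $o(1)$ of $\mu_\theta$ whose marginals on any $T$ coordinates do not depend on $\theta$.
\end{lemma}
\begin{proof}
Let $\mu_\theta^{\mc J}$ be obtained from $\mu_\theta$ by resampling the coordinates outside $\mc J$ uniformly. Define the signed measure
\[
\sigma_\theta=\sum_{\mc I\subset[N],\,1\le|\mc I|\le T}\ \sum_{\mc J\subset\mc I}(-1)^{|\mc I\setminus\mc J|}\mu_\theta^{\mc J}.
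\]
In each inner sum the signs add up to zero and every measure is $o(1)$-close to uniform. So $\sigma_\theta$ has total mass zero and $\|\sigma_\theta\|_1=o(1)$.

Let $|\mc T|=T$. The $\mc T$-marginal of $\mu^{\mc J}_\theta$ depends only on $\mc J\cap\mc T$, so the inner sums with $\mc I\not\subset\mc T$ have zero $\mc T$-marginal. The others add up to $\mu_\theta^{\mc T}-\mu_\theta^{\varnothing}$ by M\"obius inversion. Thus $\mu_\theta-\sigma_\theta$ has uniform $\mc T$-marginal. With $\tau=\sum_k|\sigma_k|$, the measure $\mu_\theta'=(\mu_\theta-\sigma_\theta+\tau)/(1+\|\tau\|_1)$ is nonnegative and has the required properties.
\end{proof}
Sampling the queries from $\mu'_\theta$ instead of $\mu_\theta$ adds $o(1)$ to $P_e$ and leaves the answer length unchanged. It is therefore enough to construct nearly uniform queries.

\begin{lemma}\label{lem:rank}
Let $d\le h$, and let $\mb M_n\in\F^{d\times h}$, $n\in\mc S$, be independent and uniform. Then the map $\mb P\mapsto(\mb M_n\mb P(\alpha_n))_{n\in\mc S}$ on $\F[z]^h_{<c}$ has rank $\min(ch,|\mc S|d)$ w.h.p.
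\end{lemma}
\begin{proof}
Let the rows of the stacked matrices run cyclically through the $h$ unit vectors. Each entry of $\mb P$ is then evaluated at $\lfloor|\mc S|d/h\rfloor$ or $\lceil|\mc S|d/h\rceil$ distinct points. These numbers are all at most $c$ or all at least $c$, so this choice has the stated rank.
\end{proof}

The next lemma is the core of the construction.
\begin{lemma}\label{lem:hide}
Let $1\le d<h$. There are $a_1,\dots,a_d\in[0:T-1]$ with
\begin{align}\label{eq:deg}
\sum_ra_r\le\max\big((T-1-s)d,\ s(h-d)\big)\quad\text{for all }s\in[0:T-1]
\end{align}
and with the following property. Let $\mb Z(z)$ be uniform among the $d\times h$ polynomial matrices whose $r$th row has degree at most $a_r$. Let $\mb G_1,\dots,\mb G_N$ be independent uniform invertible $d\times d$ matrices, independent of $\mb Z$. Then for any fixed $\mb E_1,\dots,\mb E_N\in\F^{d\times h}$, the tuple
\begin{align}\label{eq:query}
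\mb M_n=\mb G_n\big(\mb Z(\alpha_n)+\mb E_n\big),\qquad n\in[N],
\end{align}
is nearly uniform.
\end{lemma}
\begin{proof}
Let $g=\lfloor Td/h\rfloor\le T-1$ and $d_0=\min(d,Td-gh)$. Put $c_r=g$ for $r\le d_0$ and $c_r=g-1$ for $r>d_0$. The second case arises only if $g\ge1$. Set $a_r=T-1-c_r$. Then
\[
\sum_ra_r=(T-g)d-d_0=\max\big((T-1-g)d,\ g(h-d)\big).
\]
This proves \eqref{eq:deg} for $s\le g$. For $s>g$, use $s(h-d)\ge(g+1)(h-d)>(T-1-g)d$.

Fix $\mc T$ with $|\mc T|=T$. Fix also a value of $\mb M_{\mc T}$ that has the ranks of Lemma \ref{lem:rank} for all $\mc S\subset\mc T$ and $c\in[0:T]$. A fraction $1-o(1)$ of all values qualify. We count the solutions $((\mb H_n)_{n\in\mc T},\mb Z)$, with $\mb H_n\in\F^{d\times d}$, of
\[
\mb H_n\mb M_n-\mb E_n=\mb Z(\alpha_n),\qquad n\in\mc T.
\]
The rows can be treated separately. Let $\boldsymbol\xi_n$ and $\mb e_n$ be the $r$th rows of $\mb H_n$ and $\mb E_n$. A matching $r$th row of $\mb Z$ exists, and is then unique, if and only if the Reed--Solomon parity checks
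\[
\sum_{n\in\mc T}\omega_n\alpha_n^i(\boldsymbol\xi_n\mb M_n-\mb e_n)=\mb 0,\qquad0\le i<c_r,
\]
hold, where $\omega_n=\prod_{n'\in\mc T\setminus\{n\}}(\alpha_n-\alpha_{n'})^{-1}$. Up to the scalars $\omega_n$, the linear part of this system is the transpose of the map in Lemma \ref{lem:rank}. It is onto, because $c_rh\le Td$. The solutions thus form an affine space of dimension $Td-c_rh$. Using the rank for $\mc S=\mc T\setminus\{n\}$, we see that the projection of this space to $\boldsymbol\xi_n$ has dimension
\[
Td-c_rh-\max\big(0,(T-1)d-c_rh\big)=\min(d,Td-c_rh).
\]
This equals $d_0$ if $r\le d_0$ and $d$ otherwise, so it is at least $r$.

In a uniformly random solution, the rows of $\mb H_n$ are therefore independent random vectors, and the $r$th is uniform on an affine space of dimension at least $r$. It lies in the span of the earlier rows with probability at most $1/|\F|$. Hence all $\mb H_n$ are invertible in a fraction $1-o(1)$ of the solutions. Taking $\mb G_n=\mb H_n^{-1}$, we find that the fixed value of $\mb M_{\mc T}$ has probability at least
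\[
(1-o(1))\frac{|\F|^{\sum_r(Td-c_rh)}}{|\F|^{Td^2}\,|\F|^{h\sum_r(a_r+1)}}=(1-o(1))|\F|^{-Tdh}.
\]
Since this holds uniformly for a fraction $1-o(1)$ of all values, the tuple is nearly uniform.
\end{proof}

\subsection{The General Scheme (Theorem \ref{thm:all})}
Staircase codes \cite{BR} satisfy the three storage constraints and allow a message to be read from $N$ servers at cost $N/\bar N$; see also \cite{RDCDS}. Reading all $K$ messages settles the case $\eta=\bar N/K$. So assume $\eta=\min(u_{s+1},w_s)>\bar N/K$ for some $s\in[0:T-1]$. Put $h=K\ell$ and $d=K_c\ell/\eta<h$. We combine Lemma \ref{lem:hide} with cross-subspace alignment \cite{CSA,MDSXSTPIR,ACSA}.

\subsubsection{Construction of the Storage}
Choose distinct $\alpha_1,\dots,\alpha_N,f_1,\dots,f_N\in\F$, and extend $(f_l)$ periodically with period $N$. For $k\in[K]$ and $i\in[\ell]$, let $P_{k,i}$ be an independently chosen uniform polynomial of degree less than $K_c+X$, subject to
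\[
P_{k,i}(f_l)=\mb W_k(l),\qquad l\in[(i-1)K_c+1:iK_c].
\]
Stack these polynomials into a vector $\mb P$ of length $h$. Server $n$ stores $\mb P(\alpha_n)$. Any $K_c+X$ values of $P_{k,i}$ are independent and determine it, so all storage constraints hold.

\subsubsection{Execution of the Read Operation}
The inequalities $\eta\le u_{s+1}$ and $\eta\le w_s$ can be rewritten as
\[
K_c\ell\le(\bar N-K_c)d-(T-1-s)d,\qquad K_c\ell\le(\bar N-K_c)d-s(h-d).
\]
By \eqref{eq:deg}, $K_c\ell\le\sum_r(\bar N-K_c-a_r)$. Hence $[K_c\ell]$ can be split into intervals $\mc I_1,\dots,\mc I_d$, each of which is empty or has at most $\bar N-K_c-a_r$ elements. Define the $r$th row of $\mb E_n$ as the linear form
\[
\mb P(\alpha_n)\mapsto\sum_{l\in\mc I_r}\frac{P_{\theta,\lceil l/K_c\rceil}(\alpha_n)}{\alpha_n-f_l}.
\]
The user sends the nearly uniform queries \eqref{eq:query}, and Server $n$ returns $\mb A_n=\mb M_n\mb P(\alpha_n)$. The $r$th entry of $\mb G_n^{-1}\mb A_n$ is
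\[
\sum_{l\in\mc I_r}\frac{\mb W_\theta(l)}{\alpha_n-f_l}+p_r(\alpha_n),
\]
where the polynomial $p_r$ does not depend on $n$ and has degree less than $K_c+X+a_r$. Suppose $\mc I_r\ne\varnothing$. After clearing denominators, the numerator has degree less than $|\mc I_r|+K_c+X+a_r\le N$, so the $N$ answers determine this rational function. Its poles are distinct, and its residues are the symbols $\mb W_\theta(l)$, $l\in\mc I_r$. The user thus recovers $\mb W_\theta$ at cost $Nd/(K_c\ell)=N/\eta$. \hfill$\square$

\subsection{The Scheme for Theorem \ref{thm:exact}}
We use Reed--Solomon storage. The idea is to download some symbols of every message separately. They reduce each undesired message to a secretly chosen Reed--Solomon code of dimension $N-T$, on which a non-colluding scheme in the style of \cite{BU,TSC} is then run. Put
\[
d=\frac{K_c\ell}N,\qquad x=\frac{b\ell}T,\qquad y=\ell-x,\qquad p=d-x=\frac{(N-K_c)(N-T)}{NT}\ell,
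\]
where $\ell$ is chosen so that $m=p/(TN^{K-1})$ is an integer. Note that $y-p=\ell-d>0$. Define the $d\times y$ matrix
\[
\mb F=\begin{bmatrix}\mb 0_{x\times p}&\mb 0\\ \mb I_p&\mb 0\end{bmatrix}.
\]

\subsubsection{Construction of the Queries}
For each message, independently, the user draws matrices $\mb M_n\in\F^{d\times\ell}$, $n\in[N]$. For the desired message they are independent and uniform. For an undesired message, the user first draws a uniform $\ell\times y$ polynomial matrix $\mb Z(z)$ of degree at most $b$. Each $\mb M_n$ is then an independent uniform solution of
\begin{align}\label{eq:MZ}
\mb M_n\mb Z(\alpha_n)=\mb F.
\end{align}
If $\mb Z(\alpha_n)$ has rank less than $y$, which has probability $o(1)$, set $\mb M_n=\mb 0$.

We show that this tuple is nearly uniform. Fix $\mc T$ and a value of $\mb M_{\mc T}$ that has the ranks of Lemma \ref{lem:rank}. By \eqref{eq:hyp} we have $(T-1)d\le b\ell$. Writing $\mb P=\mb v+(z-\alpha_n)\mb P'$, we see that for each $n\in\mc T$ the map
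\[
\mb P\mapsto\big(\mb P(\alpha_n),\,(\mb M_{n'}\mb P(\alpha_{n'}))_{n'\in\mc T\setminus\{n\}}\big)
\]
on $\F[z]^\ell_{<b+1}$ is onto. Hence exactly $|\F|^{((b+1)\ell-Td)y}$ matrices $\mb Z$ satisfy \eqref{eq:MZ} on $\mc T$. For a uniformly random such $\mb Z$, the last $\ell-d$ columns of $\mb Z(\alpha_n)$ are independent and uniform in $\ker\mb M_n$, so they form a basis of it w.h.p. The first $p$ columns are linearly independent modulo $\ker\mb M_n$. Thus $\mb Z(\alpha_n)$ has rank $y$ w.h.p., in which case \eqref{eq:MZ} has $|\F|^{dx}$ solutions $\mb M_n$. The fixed value of $\mb M_{\mc T}$ therefore has probability at least
\[
(1-o(1))|\F|^{-Tdy}|\F|^{-Tdx}=(1-o(1))|\F|^{-Td\ell},
\]
as required.

\subsubsection{Execution of the Read Operation}
Let $\mb M'_n$ and $\mb M''_n$ be the first $x$ and the last $p$ rows of $\mb M_n$. For every message $\mb P=\mb P_k$, Server $n$ returns $\mb M_n'\mb P(\alpha_n)$.

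Consider an undesired message. By near uniformity, w.h.p.\ every $\mb M_n'$ has rank $x$, so its kernel is the column space of $\mb Z(\alpha_n)$. Since $Tx=b\ell$, w.h.p.\ the map of Lemma \ref{lem:rank} for $\mb M_1',\dots,\mb M_T'$ and $c=b$ is also injective. Let $\hat{\mb P}\in\F[z]^\ell_{<K_c}$ be any vector consistent with the returned symbols. Then $(\mb P-\hat{\mb P})(\alpha_n)$ lies in the column space of $\mb Z(\alpha_n)$ for all $n$. By interpolation, there is $\mb U\in\F[z]^y_{<N-T}$ such that $\mb P-\hat{\mb P}-\mb Z\mb U$ vanishes at $\alpha_{T+1},\dots,\alpha_N$. This difference has degree less than $K_c=b+N-T$. Removing its $N-T$ known linear factors leaves a vector of degree less than $b$ in the kernel of the injective map, so the difference is zero. Therefore
\begin{align}\label{eq:red}
\mb M_n''\mb P(\alpha_n)=\mb M_n''\hat{\mb P}(\alpha_n)+[\mb I_p\ \ \mb 0]\,\mb U(\alpha_n).
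\end{align}
That is, up to known terms, each row of $\mb M_n''$ yields the values of a polynomial of degree less than $N-T$.

For message $k$, label the $p$ rows of $\mb M_n''$ by the pairs $(\mb t,i)\in\mathbb Z_N^K\times[m]$ with $t_k\in[T]$. For every pair that is a label of at least one message, Server $n$ returns the sum of the symbols with that label. Let $\mb e_\theta$ be the $\theta$th unit vector. Before sending an undesired matrix to Server $n$, the user moves its row $(\mb t,i)$ to position $(\mb t+n\mb e_\theta,i)$. This permutes the labels of that message and preserves near uniformity.

Fix $(\mb t,i)$, and consider the sum labeled $(\mb t+n\mb e_\theta,i)$ at Server $n$, for $n\in[N]$, counting an absent sum as zero. These $N$ sums contain the same undesired rows. By \eqref{eq:red}, their interference is, up to known terms, the evaluation of one polynomial of degree less than $N-T$. A desired symbol is present only at the $T$ servers with $t_\theta+n\in[T]$ modulo $N$. The other $N-T$ servers reveal the polynomial, and the user cancels it. As $(\mb t,i)$ varies, the user obtains $\mb M_n\mb P_\theta(\alpha_n)$ for all $n$. Since $Nd=K_c\ell$, Lemma \ref{lem:rank} shows that these determine $\mb P_\theta$ w.h.p.

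Each server returns $Kx+m(N^K-(N-T)^K)$ symbols. Multiplying by $N/(K_c\ell)$ gives \eqref{eq:exact}. \hfill$\square$

\subsection{The Schemes for Theorem \ref{thm:two}}
Let $d=K_c\ell/N<\ell$. Each message is queried with its own, independently drawn, tuple of $d\times\ell$ matrices. For the desired message, $\mb P\mapsto(\mb M_n\mb P(\alpha_n))_{n\in[N]}$ will be injective w.h.p. For the undesired message, we will have $\mb M_n=\mb G_n\mb Z(\alpha_n)$, where $\mb G_n$ is invertible and row $r$ of $\mb Z$ has degree at most $a_r$.

After the $\mb G_n$ are undone, the undesired symbols form $d$ Reed--Solomon codewords of dimensions $\min(N,K_c+a_r)$. Write the sum of these dimensions as $Nc$. Following the generic combining of \cite{SJ}, each server returns $d+c$ combinations of its $2d$ symbols, with independent uniform coefficients supplied in the query. One possible choice keeps all desired symbols and assigns the required evaluations of the codewords to the servers cyclically. That choice determines all queried symbols, and hence so does a random one w.h.p. The cost is at most
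\begin{align}\label{eq:cost2}
1+\frac{K_c}N+\frac{\sum_ra_r}{Nd}.
\end{align}

\subsubsection{Arbitrary Parameters}
Take the desired matrices uniform, so that Lemma \ref{lem:rank} gives injectivity. Take the undesired ones from Lemma \ref{lem:hide} with $h=\ell$ and $\mb E_n=\mb 0$. For $s=\lfloor Td/\ell\rfloor$, \eqref{eq:deg} gives $\sum_ra_r\le Td(1-K_c/N)$. So \eqref{eq:cost2} is at most $2-(N-K_c)(N-T)/N^2<\Gamma+1/N$. If $N$ divides $K_c(T-1)$, then $s=K_c(T-1)/N$ gives $\sum_ra_r\le(T-1)d(1-K_c/N)$, and \eqref{eq:cost2} is at most $\Gamma$.

\subsubsection{The Case $N>K_c(T-1)$}
Put
\[
\beta=\ell-(T-1)d>0,\qquad\phi=\frac{K_c\beta}{N'}=d\left(1-\frac{(K_c-1)(T-1)}{N'}\right)\le d.
\]
A random $K_c$-subset of $[N]$ avoids $T-1$ given servers with probability $\binom{N'}{K_c}/\binom N{K_c}$, which is at least $\beta/\ell$ by the union bound. Hence $N'\ge K_c$, $\phi\le\beta$, and $m=\beta/\binom{N'}{K_c}$ satisfies $m\binom N{K_c}\le\ell$. We construct two fixed tuples with the following property.
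\begin{quote}
$(*)$ When stacked, any $T-1$ of the matrices have rank $(T-1)d$, and any $T$ of them have rank $(T-1)d+\phi$.
\end{quote}

For the undesired tuple, let $\mb Z(z)$ have $\phi$ rows of degree $T-1$ and $d-\phi$ rows of degree $T-2$. Let its $(T-1)d+\phi\le\ell$ coefficient vectors be distinct unit vectors. The matrices $\mb Z(\alpha_n)$ then satisfy $(*)$.

For the desired tuple, assign to each column a support in $[N]$. Every $K_c$-subset is the support of $m$ columns, as in \cite{SJ,STXZ}, and the remaining columns have support $[N]$. A column of $\mb M_n$ is uniform if $n$ lies in its support, and zero otherwise. We check injectivity and $(*)$.
\begin{itemize}
\item Shrink the full supports evenly to $K_c$-subsets, and let each server read the $d$ coordinates that are then supported on it. This choice is injective, so a random one is injective w.h.p.
\item Let $|\mc S|=T-1$. Exactly $\beta$ supports avoid $\mc S$. Divide each of the other support classes evenly among its servers in $\mc S$. By symmetry each of these servers receives $d$ columns, so the remaining square matrix can be made a permutation matrix. It is therefore invertible w.h.p.
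\item Of the $\beta$ supports that avoid $\mc S$, exactly $\phi\le d$ contain a given further server. Adding that server thus raises the rank by exactly $\phi$ w.h.p.
\end{itemize}
Fix one realization with all these properties.

The user replaces each of the two tuples by $(\mb G_n\mb M_n\mb B)_n$, with independent uniform invertible matrices $\mb G_n$ and $\mb B$. By $(*)$, the left kernel of any $T$ stacked matrices has dimension $d-\phi$ and projects injectively to each of the $T$ blocks. Suitable $\mb G_n$ therefore turn it into $\{(\mb v,\dots,\mb v):\mb v\in\F^{d-\phi}\times\{\mb 0\}\}$. Two matrices of the same size with the same left kernel differ by an invertible right factor. So all $T$-tuples satisfying $(*)$ lie in a single orbit, and any $T$ servers see a uniform element of this orbit whether the message is desired or not. Privacy is thus exact.

Finally, $\sum_ra_r=(T-2)d+\phi$, so \eqref{eq:cost2} equals the right side of \eqref{eq:two}. For $N\ge K_c(T-1)$ we have $\delta(1-\delta)=K_c(T-1)(N-K_c(T-1))/N^2$, and substitution shows that this right side is $\Gamma$. \hfill$\square$

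\section{Conclusion}\label{sec:concl}
We determined the cost of privately reading coded distributed storage within a factor of $2$ for all parameters, exactly for a family of high-rate codes with any number of messages, and exactly for linear schemes on two Reed--Solomon coded messages when $N\ge K_c(T-1)$. Closing the factor of $2$ remains open, as does deciding whether nonlinear schemes or other MDS codes can improve on \eqref{eq:two}. Our schemes use large fields and have vanishing rather than zero error, and it would be useful to remove both features. It is also natural to ask whether low-degree noise reduces the cost of private updates.

\end{document}
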